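\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{conv}{Convention}
\newtheorem{rem}[proposition]{Remark}

\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}

\title{$L$-classes of symmetric products: a cut-and-paste proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed oriented smooth manifold $M$ of even dimension, Semikina and Zagier expressed the generating series
of the homological $L$-classes of the symmetric products $M^n/S_n$ through the Euler characteristic of~$M$ and
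the odd Adams twists of its $L$-class. Their proof evaluates the Atiyah--Singer $G$-signature formula on cyclic
permutations. We give an elementary proof, starting from Thom's definition of the $L$-class, which needs neither
that formula nor any computation with characteristic classes. The twists and the parity condition come from two
facts about $\CP^{r-1}$: the cyclic permutation of its coordinates has $r$ fixed points, and its signature is
$1$ for odd~$r$ and $0$ for even~$r$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Thom~\cite{Thom} and Milnor~\cite[\S20]{MS} used signatures to attach a \emph{homological $L$-class}
$l(Y)\in H_*(Y;\Q)$ to every closed oriented triangulated rational homology manifold~$Y$. It is characterized by
\begin{equation}\label{eq:Thom}
 \langle a,\,l(Y)\rangle \;=\; \Sign\bigl(f^{-1}(p)\bigr)
 \qquad\text{if }\ f\colon Y\times S^N\to S^{k+N},\quad f^*u=a\times u.
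\end{equation}
Here $N$ is large and even, $f$ is simplicial, $p$ is a generic point, and $u$ stands for the generator of the
reduced cohomology of a sphere. For smooth~$Y$, the signature theorem identifies $l(Y)$ with the Poincar\'e dual
of Hirzebruch's $L$-class.

Let $M$ be a closed connected oriented smooth manifold of dimension~$2s$, with Euler characteristic~$e(M)$. Its
symmetric products $M(n)=M^n/S_n$ are oriented rational homology manifolds. A base point $*$ gives inclusions
$j_n\colon M(n)\to M(\infty)$ into the infinite symmetric product. This is a commutative monoid, so
$H_*(M(\infty);\Q)$ is a graded-commutative ring. Let $\Delta_r\colon M\to M(\infty)$ send a point to the same
point with multiplicity~$r$, and let $\psi_r$ be multiplication by $r^{-i}$ on homology of degree~$2i$. We give a
new proof of the main theorem of Semikina and Zagier~\cite{SZ}.

\begin{introthm}\label{thmA}
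In $H_*(M(\infty);\Q)[[t]]$ one has
\[
 \sum_{n=0}^\infty (j_n)_*\,l(M(n))\,t^n \;=\; (1-t^2)^{-e(M)/2}\,
 \exp\Bigl(\,\sum_{r\ge1\ \mathrm{odd}}\psi_r\,(\Delta_r)_*\,l(M)\;\frac{t^r}{r}\Bigr).
\]
\end{introthm}

Standard formal steps reduce the theorem to finding the equivariant signature $\Sign(\sigma,Z)$, where $\sigma$
is the cyclic permutation of $M^r$ and $Z$ is a regular fibre of a $\sigma$-invariant map
$M^r\times S^N\to S^{2i+N}$. Let $V$ be the fixed set of $\sigma$ in~$Z$. Our observation is that
\begin{equation}\label{eq:idea}
 r^i\text{ copies of }Z \qquad\text{and}\qquad V^r\times(\CP^{r-1})^i
\end{equation}
are equivariantly diffeomorphic near their fixed sets. A short cutting argument shows that they then have the
same equivariant signature, and for the second manifold this number can be read off from the K\"unneth formula.
We never have to know what a fixed component contributes to the signature.

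\subsection*{Earlier results.}
The proof in~\cite{SZ} starts from Zagier's formula for the $L$-class of an orbit space~\cite{Z1}, which rests on
the $G$-signature theorem~\cite{AS}. Following~\cite[\S9]{Z2}, it splits the normal bundle of the diagonal into
eigenbundles and multiplies out their Atiyah--Singer classes by a trigonometric identity, with separate
computations and orientation signs for odd and even~$r$. The comparison~\eqref{eq:idea} replaces both the
$G$-signature theorem and this calculation. The cohomological formulas of~\cite[Theorems B and C]{SZ} are derived
there algebraically from Theorem~\ref{thmA}, so they too no longer depend on the $G$-signature theorem.

Two other proofs extend to singular spaces, which we do not consider. Cappell, Maxim, Sch\"urmann, Shaneson and
Yokura~\cite{CMSSY} treat complex algebraic varieties by means of mixed Hodge modules. Aligholi~\cite{Al} treats
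Witt spaces by means of equivariant $KK$-theory and the Atiyah--Singer fixed-point formula.

Apart from~\eqref{eq:idea}, which we have not seen elsewhere, the ingredients below are known; we include their
short proofs. The equivariant version of Thom's construction and its averaging property are due to
Zagier~\cite{Z1,Z2}; see Banagl~\cite[\S\S9--10]{Ba} for the homological form. The summation over cycle types is
the one used in~\cite{CMSSY,SZ}. Lemma~\ref{lem:power} is the classical fact behind Hirzebruch's formula for
$\Sign M(n)$; compare~\cite{Z2,BGZ}. The locality statement, Proposition~\ref{prop:local}, is a weak consequence
of the $G$-signature theorem, of which Gilmer~\cite{Gi} gave a topological proof. Our argument for it is an
explicit form of localization with respect to the Burnside ring (see~\cite{tD}). Cancelling fixed sets against
those of model actions is a method going back to Conner and Floyd~\cite{CF}.

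\subsection*{Overview.}
Section~\ref{Sect1} sets up equivariant signatures and $L$-classes, and Section~\ref{Sect2} contains the cutting
argument. Section~\ref{Sect3} reduces Theorem~\ref{thmA} to the case of one cycle, which is settled in
Section~\ref{Sect4}.

\begin{conv}
Groups are finite. A \emph{$G$-manifold} is a closed oriented smooth manifold, possibly disconnected or empty,
with a smooth orientation-preserving action of~$G$. As in~\cite{SZ}, the manifold $M$ itself is connected.
Coefficients are rational unless indicated, and are extended to~$\C$ when necessary. Groups act trivially on the
auxiliary factors $\R^N$ and $S^N=\R^N\cup\{\infty\}$.
\end{conv}

\section{Preliminaries}\label{Sect1}

\subsection*{The equivariant signature}
Let $X$ be a $G$-manifold of even dimension. Define a Hermitian form $h$ on $H^*(X;\C)$ by making the even and
odd parts orthogonal and setting
\[
 h(a,b)=\langle a\cup\bar b,[X]\rangle\ \text{ on }H^{\mathrm{ev}},\qquad
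 h(a,b)=\sqrt{-1}\,\langle a\cup\bar b,[X]\rangle\ \text{ on }H^{\mathrm{odd}}.
\]
Choose an invariant orthogonal splitting $H^+\oplus H^-$ into a positive and a negative definite subspace. The
number
\[
 \Sign(g,X)=\tr(g^*|H^+)-\tr(g^*|H^-)\qquad(g\in G)
\]
does not depend on this choice. For $X$ of odd dimension put $\Sign(g,X)=0$. An invariant Lagrangian (an
isotropic subspace of half the dimension) projects isomorphically onto both $H^+$ and~$H^-$, so its existence
forces the difference of traces to vanish. In particular only the middle degree contributes, and we have defined
the usual $g$-signature. We need three standard properties.

\begin{itemize}
\item[(S1)] \emph{$\Sign(g,X)$ is an additive invariant of oriented $G$-bordism.} Indeed, if $X=\partial W$, the
image of $H^*(W;\C)$ is an invariant Lagrangian.
\item[(S2)] $\Sign(g\times g',X\times X')=\Sign(g,X)\Sign(g',X')$. If both dimensions are even, the form of the
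product is $h\otimes h'$. If both are odd, $H^{\mathrm{ev}}(X)\otimes H^*(X')$ is an invariant Lagrangian. In the
remaining case both sides are zero by definition.
\item[(S3)] $\Sign(X/G)=\frac1{|G|}\sum_{g}\Sign(g,X)$. This holds because $H^*(X/G)=H^*(X)^G$ and the average of
a character is the dimension of the invariants.
\end{itemize}

\subsection*{Equivariant $L$-classes}
Let $X$ again have even dimension. A \emph{$G$-fibre of degree $k$} over $X$ is a closed invariant submanifold
$Z\subset X\times\R^N$, with $N$ even, whose normal bundle is framed by $k+N$ invariant sections. The framing
orients $Z$ and identifies a tubular neighbourhood equivariantly with $Z\times\R^{k+N}$. Projecting this
neighbourhood to $\R^{k+N}$ and sending its complement to $\infty$ gives an invariant map
$f\colon X\times S^N\to S^{k+N}$ with $f^{-1}(0)=Z$. We have $f^*u=a\times u$ for a unique $a\in H^k(X)^G$, which
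we call the \emph{class} of~$Z$.

Let $q\colon X\to X/G$ be the projection. Since $f$ descends to the quotient, definition~\eqref{eq:Thom}
reads\footnote{As usual, smooth maps may be used in~\eqref{eq:Thom} in place of simplicial ones. Triangulate
$X\times S^N$ smoothly and equivariantly~\cite{Il}, and approximate $f$ on the quotient by a piecewise linear map
which, near $Z/G$, is $C^1$-close to it on each simplex~\cite[\S9]{Mu}. On a tube $Z\times D^{k+N}$ the new map
is $(z,y)\mapsto y+\varepsilon(z,y)$, where $\varepsilon$ is invariant, small, and has small Lipschitz constant.
Its fibres over points near $0$ are therefore graphs of invariant maps $Z\to D^{k+N}$, and their quotients are
homeomorphic to~$Z/G$.}
\begin{equation}\label{eq:quot}
 \langle c,\,l(X/G)\rangle=\Sign(Z/G)\qquad\text{if $Z$ is a $G$-fibre with class $q^*c$.}
\end{equation}

\begin{lemma}\label{lem:classes}
The classes of $G$-fibres span $H^*(X)^G$. For each $g\in G$ there is a unique $g$-invariant class
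$l(g,X)\in H_{\mathrm{ev}}(X;\C)$ such that
\[
 \langle a,\,l(g,X)\rangle=\Sign(g,Z)\qquad\text{for every $\langle g\rangle$-fibre $Z$ with class $a$.}
\]
For even-dimensional $X$ and $X'$ these classes satisfy
\begin{gather}
 l(X/G)=\frac1{|G|}\sum_{g\in G}q_*\,l(g,X),\label{eq:average}\\
 l(g\times g',X\times X')=l(g,X)\times l(g',X').\label{eq:product}
\end{gather}
\end{lemma}

\begin{proof}
The Pontryagin--Thom construction identifies the group of $G$-fibres of degree~$k$, up to invariantly framed
bordism and increase of~$N$, with the stable cohomotopy group $\varinjlim\,[\Sigma^N(X/G)_+,S^{k+N}]$. The usual
proof applies because $G$ acts trivially on the target: invariant maps and homotopies have invariant smooth
approximations, obtained by averaging, and the preimage of any regular value is invariantly framed. By Serre's
theorem~\cite{Se}, rational stable cohomotopy of a finite complex is rational cohomology. So $Z\mapsto a$
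identifies this group, tensored with~$\Q$, with $H^k(X/G)=H^k(X)^G$. This proves the first assertion.

Apply this to the group $\langle g\rangle$. By~(S1), $Z\mapsto\Sign(g,Z)$ defines a linear form on $H^k(X)^g$,
which is zero for odd~$k$. These forms constitute the class $l(g,X)$.

Evaluated on the class of a $G$-fibre~$Z$, equation~\eqref{eq:average} becomes (S3) for~$Z$, in view
of~\eqref{eq:quot}. Both sides of~\eqref{eq:product} are invariant under $g\times1$ and $1\times g'$ (the left
side by uniqueness), so it suffices to evaluate them on $a\times a'$, where $a$ and $a'$ are the classes of a
$\langle g\rangle$-fibre $Z$ and a $\langle g'\rangle$-fibre~$Z'$. The equation then becomes (S2) for the fibre
$Z\times Z'$. Signs can occur only when a degree is odd, and then both sides vanish.
\end{proof}

\section{Locality of the equivariant signature}\label{Sect2}

In this section $G$ is cyclic with generator~$g$.

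\begin{proposition}\label{prop:local}
Let $X$ and $X'$ be $G$-manifolds of the same dimension. If there is an equivariant orientation-preserving
diffeomorphism between invariant neighbourhoods of the fixed sets $X^g$ and $(X')^g$, then
$\Sign(g,X)=\Sign(g,X')$.
\end{proposition}

\begin{proof}
Suppose that two $G$-manifolds $X=A\cup B$ and $X'=A\cup B'$ are cut along invariant hypersurfaces and have the
piece $A$ in common. Gluing $X\times[0,1]$ to $-X'\times[0,1]$ along $A\times\{1\}$ and rounding corners gives a
$G$-bordism from $X\sqcup-X'$ to $B\cup_\partial-B'$. Hence
\begin{equation}\label{eq:cancel}
 \Sign(g,X)-\Sign(g,X')=\Sign(g,\,B\cup_\partial-B').
\end{equation}
Taking for $A$ a closed tubular neighbourhood of the fixed set, we are reduced to proving that $\Sign(g,Y)=0$ for
every $G$-manifold $Y$ with $Y^g=\emptyset$.

Call an invariant open set \emph{induced} if it has a continuous equivariant map to $G/H$ for some subgroup
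$H\ne G$. Since $Y^g=\emptyset$, every orbit has an induced neighbourhood, so $Y$ is covered by finitely many
induced sets $U_1,\dots,U_m$. We use induction on~$m$; for $m=0$ the manifold is empty.

Choose an invariant smooth function on $Y$ equal to $1$ outside $U_1$ and to $0$ outside $U_2\cup\dots\cup U_m$.
Cutting at a regular value in $(0,1)$ gives $Y=A\cup B$ with $A\subset U_1$ and $B\subset U_2\cup\dots\cup U_m$.
Let $\varphi\colon U_1\to S=G/H$ be the given equivariant map, and let $S_0$ be the set $S$ with the trivial
action. Using the group structure of $S$, we obtain an equivariant orientation-preserving diffeomorphism
\[
 A\times S_0\longrightarrow A\times S,\qquad (x,y)\longmapsto(x,\varphi(x)y).
\]
So \eqref{eq:cancel} applies to $Y\times S_0$ and $Y\times S$. The $g$-signature of a finite $G$-set is its number
of fixed points, which is $|S|$ for $S_0$ and $0$ for~$S$. By~(S2) we get
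\[
 |S|\,\Sign(g,Y)=\Sign(g,Y'),\qquad Y'=(B\times S_0)\cup_\partial-(B\times S).
\]
The gluing preserves the first coordinate, so $Y'$ maps continuously and equivariantly to~$B$. The preimages of
$U_2,\dots,U_m$ are $m-1$ induced sets covering~$Y'$, and therefore $\Sign(g,Y')=0$.
\end{proof}

\section{Cycle decomposition}\label{Sect3}

Let $\pi_n\colon M^n\to M(\infty)$ be the quotient map followed by~$j_n$. Write $\sigma_r$ for the cyclic
permutation of the factors of an $r$-th power, and put
\[
 \lambda_r=(\pi_r)_*\,l(\sigma_r,M^r)\ \in\ H_{\mathrm{ev}}(M(\infty);\C).
\]
Suppose that $\sigma\in S_n$ has cycles of lengths $r_1,\dots,r_k$. Reordering the factors of $M^n$ changes neither
the orientation nor~$\pi_n$, and turns $\sigma$ into $\sigma_{r_1}\times\dots\times\sigma_{r_k}$. Moreover $\pi_n$
is the product of $\pi_{r_1},\dots,\pi_{r_k}$ in the monoid $M(\infty)$. Thus~\eqref{eq:product} gives
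\[
 (\pi_n)_*\,l(\sigma,M^n)=\lambda_{r_1}\cdots\lambda_{r_k}.
\]
The $\lambda_r$ commute, and the permutations with $m_r$ cycles of length $r$ for each $r$ make up the fraction
$1/\prod_r r^{m_r}m_r!$ of~$S_n$. Hence~\eqref{eq:average} yields
\begin{equation}\label{eq:exp}
 \sum_{n=0}^\infty(j_n)_*\,l(M(n))\,t^n
 =\sum_{m_1,m_2,\ldots}\ \prod_{r\ge1}\frac1{m_r!}\Bigl(\frac{\lambda_rt^r}{r}\Bigr)^{m_r}
 =\exp\Bigl(\,\sum_{r\ge1}\lambda_r\frac{t^r}r\Bigr).
\end{equation}

\section{Computation for a cycle}\label{Sect4}

Fix $r\ge1$, write $\sigma=\sigma_r$, and let $\delta\colon M\to M^r$ be the diagonal. What remains to be proved
is the following formula.

\begin{proposition}\label{prop:cycle}
We have
\[
 l(\sigma,M^r)=\begin{cases}\delta_*\,\psi_r\,l(M)&\text{if $r$ is odd,}\\
 e(M)\,\delta_*[*]&\text{if $r$ is even.}\end{cases}
\]
\end{proposition}

Its degree-zero part is linear algebra. We need this part for other manifolds besides~$M$.

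\begin{lemma}\label{lem:power}
Let $V$ be a closed oriented manifold of even dimension. Then $\Sign(\sigma,V^r)$ equals $\Sign(V)$ for odd $r$
and $e(V)$ for even~$r$.
\end{lemma}

\begin{proof}
Choose an $h$-orthogonal basis of $H^*(V;\C)$ whose elements $v$ have a well-defined parity $|v|$ and satisfy
$h(v,v)=\pm1$. The products $v_1\times\dots\times v_r$ form a basis of the same kind for~$V^r$, which $\sigma^*$
permutes up to sign. Only the products $v\times\dots\times v$ contribute to the traces, and $\sigma^*$ multiplies
such a product by $(-1)^{(r-1)|v|}$. So
\[
 \Sign(\sigma,V^r)=\sum_v(-1)^{(r-1)|v|}\,h(v,v)^r,
\]
which is $\sum_v h(v,v)$ for odd $r$ and $\sum_v(-1)^{|v|}$ for even~$r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Both sides are $\sigma$-invariant and of even degree. By Lemma~\ref{lem:classes} it suffices to evaluate them on
the class $a\in H^{2i}(M^r)$ of a $\langle\sigma\rangle$-fibre $Z\subset M^r\times\R^N$. For $i=0$ we may take
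$a=1$ and $Z=M^r$, and Lemma~\ref{lem:power} gives the claim. Assume from now on that $i>0$.

Write the permutation representation as $\R^r=\R\oplus\rho$, where $\rho$ consists of the vectors with coordinate
sum zero; $\sigma$ fixes no non-zero vector of~$\rho$. If $E$ is an oriented bundle of even rank and $W$ a real
vector space, we orient $E\otimes W$ as a sum of $\dim W$ copies of~$E$. Since the rank is even, the choice of a
basis of $W$ does not matter.

\smallskip
\emph{The fixed set of $Z$.}
Let $V=Z^\sigma=Z\cap(\delta(M)\times\R^N)$, let $\nu$ be its normal bundle in~$Z$, and let $T$ be the pull-back
of $TM$ to~$V$. Along $V$, the tangent bundle of $M^r\times\R^N$ has two equivariant decompositions, one from the
framing of $Z$ and one from the diagonal:
\[
 TV\oplus\R^{2i+N}\oplus\nu\;=\;T\oplus\R^N\oplus(T\otimes\rho).
\]
Comparing the parts fixed by $\sigma$ and their invariant complements, we find
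\begin{equation}\label{eq:bundles}
 TV\oplus\R^{2i+N}=T\oplus\R^N,\qquad \nu=T\otimes\rho.
\end{equation}
The first equation makes $V\subset M\times\R^N$ a fibre of degree $2i$ over~$M$, for the trivial group. Its map to
the sphere is the restriction of that of~$Z$, so its class is $\delta^*a$, and~\eqref{eq:quot} gives
\begin{equation}\label{eq:signV}
 \Sign(V)=\langle\delta^*a,\,l(M)\rangle.
\end{equation}
With $V$ oriented as a fibre, the first equation in~\eqref{eq:bundles} respects orientations. All ranks being
even, so does the second.

Stably isomorphic real vector bundles of the same rank are isomorphic when that rank exceeds the dimension of the
base~\cite[Ch.~9, \S1]{Hu}. Here $T$ has rank $2s>2s-2i=\dim V$, so $T\cong TV\oplus\C^i$. After composing with a
reflection of $\C^i$ over some components of~$V$, we may assume that this isomorphism preserves orientation.
Therefore, as oriented equivariant bundles,
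\begin{equation}\label{eq:normal}
 \nu\;\cong\;(TV\otimes\rho)\oplus(\C\otimes\rho)^{\oplus i}.
\end{equation}

\smallskip
\emph{The model.}
The first summand in~\eqref{eq:normal} is the normal bundle of the diagonal in~$V^r$. To realize the others, let
$\sigma$ act on $\CP^{r-1}$ by permuting the coordinates cyclically. The representation $\C^r$ contains each
character $\chi$ of $\langle\sigma\rangle$ exactly once, so there are $r$ fixed points. The tangent space at the
point $\chi$ is $\bigoplus_{\chi'\ne\chi}\chi^{-1}\chi'$. This is the sum of all non-trivial characters, that is,
$\C\otimes\rho$.

Consequently the fixed set of $\sigma$ in $V^r\times(\CP^{r-1})^i$ consists of $r^i$ copies of~$V$, each with the
oriented normal bundle~\eqref{eq:normal}. The same is true of the disjoint union of $r^i$ copies of~$Z$. Since
$\sigma$ acts trivially on $H^*(\CP^{r-1})$, Proposition~\ref{prop:local} and~(S2) give
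\begin{equation}\label{eq:key}
 r^i\,\Sign(\sigma,Z)\;=\;\Sign(\sigma,V^r)\,\Sign(\CP^{r-1})^i.
\end{equation}
(This includes the case $V=\emptyset$, in which both sides vanish.) For even $r$ the right side is zero, as
required, because $i>0$. For odd $r$ it equals $\Sign(V)$ by Lemma~\ref{lem:power}, and then~\eqref{eq:signV}
shows that
\[
 \langle a,\,l(\sigma,M^r)\rangle=\Sign(\sigma,Z)=r^{-i}\langle\delta^*a,\,l(M)\rangle
 =\langle a,\,\delta_*\psi_r\,l(M)\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Since $\pi_r\circ\delta=\Delta_r$, Proposition~\ref{prop:cycle} gives $\lambda_r=\psi_r(\Delta_r)_*\,l(M)$ for odd
$r$ and $\lambda_r=e(M)\cdot1$ for even~$r$. In~\eqref{eq:exp} the odd values of $r$ thus produce the exponential
factor of the theorem, and the even values produce
$\exp\bigl(e(M)\sum_{m\ge1}t^{2m}/2m\bigr)=(1-t^2)^{-e(M)/2}$.
\end{proof}

\begin{rem}
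The hyperbolic tangent did not enter the proof, but it can be recovered from the result, which gives a check on
the signs. For $M=S^2$ we have $M(n)=\CP^n$ and $(j_k)_*[\CP^k]=\alpha^k/k!$, where $\alpha=(j_1)_*[S^2]$. Also
$\psi_r(\Delta_r)_*\,l(S^2)=\alpha$ for all~$r$. By Theorem~\ref{thmA}, the coefficient of $[\CP^k]$ in $l(\CP^n)$
is
\[
 [t^n]\,\frac{(\operatorname{artanh}t)^k}{1-t^2}
 \;=\;\operatorname*{Res}_{x=0}\frac{x^k\,dx}{(\tanh x)^{n+1}}
 \;=\;[x^{n-k}]\Bigl(\frac{x}{\tanh x}\Bigr)^{n+1},
\]
in agreement with Hirzebruch's formula for $L(\CP^n)$.
\end{rem}

\end{document}
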